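# Sequential Equilibrium Outcomes of Repeated Games across All Monitoring Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which outcomes of a discounted repeated game arise in sequential equilibrium under some monitoring structure? Existing tight results require two sufficiently patient players, or concern Nash equilibrium. We answer the question for every finite stage game and all but finitely many discount factors, allowing history-dependent signals with countably many values. Up to closure, the outcomes are the solutions of a system of linear obedience inequalities. The threat in these inequalities is a minmax payoff over the actions that survive a finite elimination procedure in the stage game. The result holds for any finite baseline of signals that the players must observe. With three or more players and no such baseline, it holds at every discount factor and without taking a closure. We also characterize the outcomes attainable with finite signals and no observable deviations, and show by example that restricting to finite signals can strictly reduce what is attainable.

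## 1 Introduction

An analyst studying a long-run relationship often knows the stage payoffs and the discount factor, but not what the players observe about one another. The appropriate prediction is then the set of outcomes that arise in sequential equilibrium under some monitoring structure. Sugaya and Wolitzky (2017) obtain a tight bound on the corresponding payoffs for two players whose discount factor exceeds a threshold. They leave open whether these payoffs can be characterized at lower discount factors. We characterize the outcomes, and hence the payoffs, with any number of players and no patience requirement.

The difficulty is sequential rationality. In Nash equilibrium, a deviator can be held to their correlated minmax payoff forever. Impatient opponents may be unwilling to carry out that threat. What they are willing to do depends on their off-path beliefs, which depend in turn on the monitoring structure.

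Our main result, Theorem 1, reduces this difficulty to a calculation in the stage game. Delete an action if, under every belief, its short-run cost exceeds the discounted gap between the player's highest payoff and their minmax payoff. Recompute both payoffs against the opponents' remaining actions, and repeat. The final minmax payoffs are exactly the threats that can be made credible, in the following sense. Every equilibrium outcome is obedient given these threats. Outside a finite set of discount factors, every obedient outcome is a limit of equilibrium outcomes. Nature does not tremble, and the players send no messages.

To see why the threats are credible, suppose that the players privately observe payoff-irrelevant integers, and that a player with a higher integer is infinitely more likely to tremble. After a deviation, the punishers receive a label. The label usually exceeds the deviator's integer by one. Occasionally one punisher's label equals that integer, and this punisher is about to be rewarded for following instructions. Whatever label a punisher sees, the second explanation involves the more likely tremble. Each punisher therefore complies in anticipation of a reward, while the deviator correctly expects to be punished.

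This argument requires that there be no highest integer, whereas Sugaya and Wolitzky work with finite signal sets. Our upper bound applies to their model. It is also tight for finite signals whenever a second elimination procedure yields the same actions as the first. An example shows that it is not always tight there. When the two procedures differ, we only bracket the finite-signal set.

Section 1.1 reviews earlier work, and Section 2 presents the example. Section 3 sets out the model, and Section 4 defines credible threats and obedience. Section 5 contains the characterization. Section 6 treats smaller classes of monitoring structures, and Section 7 lists the questions that remain. Proofs are in Appendix A.

### 1.1 Related literature

The closest paper is Sugaya and Wolitzky (2017). Under their patience condition, perfect monitoring with a mediator bounds the Pareto frontier of two-player equilibrium payoffs across private monitoring structures. The bound is recursive, and it is tight if nonstationary monitoring or communication is allowed. Sugaya and Wolitzky (2018) give a recursive upper bound on Nash equilibrium payoffs with any number of players. That bound is tight in concave games but not in general. Sugaya and Wolitzky (2023) bound incentives in terms of monitoring precision.

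Describing Nash outcomes across information structures by obedience constraints is standard; see Forges (1986), Bergemann and Morris (2016), and Makris and Renou (2023). We borrow the term *expansion* from this literature. For sequential rationality in finite games with finite message sets, Myerson (1986) and Sugaya and Wolitzky (2021) show that the additional requirement is to avoid codominated actions. Our elimination procedure is instead a dynamic form of correlated rationalizability (compare Bernheim 1984 and Pearce 1984). It imposes no compatibility among the beliefs that justify different players' actions.

Several techniques in the proofs have precedents. Dhillon and Mertens (1996), Gerardi and Myerson (2007), and Sugaya and Wolitzky (2021) let trembles depend on private messages. Ball, Fudenberg, and Morris (2026), building on Fudenberg, Kreps, and Levine (1988), attribute deviations to rare signals under which the prescribed continuation is optimal. We use that technique with an infinite ladder of signals, reminiscent of Rubinstein (1989). Hiding a costly recommendation among favorable ones appears in Mansour, Slivkins, Syrgkanis, and Wu (2022). Using random restarts to lower the effective discount factor is familiar from Ellison (1994).

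## 2 Motivating example

Two players repeat the following game with discount factor $\delta\in(1/10,1/3)$.

$$
\begin{array}{c|cccc}
 & \mathsf C & \mathsf D & \mathsf L & \mathsf R\\ \hline
\mathsf C & 1,\,1 & -1,\,2 & -9,\,-20 & -9,\,-20\\
\mathsf D & 2,\,-1 & 0,\,0 & -8,\,-20 & -8,\,-20\\
\mathsf L & -20,\,-9 & -20,\,-8 & -7,\,-20 & -20,\,-7\\
\mathsf R & -20,\,-9 & -20,\,-8 & -20,\,-7 & -7,\,-20
\end{array}
$$

The upper-left block is a prisoner's dilemma. The lower-right block is a matching-pennies game whose winner does slightly better than they would by playing $\mathsf D$.

### 2.1 Threats

Each player's minmax payoff is $-8$, imposed by an equal mixture of $\mathsf L$ and $\mathsf R$. Under this threat, permanent cooperation is strictly optimal because $1>2(1-\delta)-8\delta$. Reversion to $(\mathsf D,\mathsf D)$ is not a sufficient threat.

Whether the minmax threat is credible depends on the entries $-7$. If they are replaced by $-20$, then $\mathsf L$ and $\mathsf R$ cost at least $12$ relative to $\mathsf D$ under every belief. Continuation play can compensate for a cost of at most $10\delta/(1-\delta)<5$, so these actions are never played. Without them, continuation play can compensate for at most $2\delta/(1-\delta)<1$, so $\mathsf C$ is never played either. Cooperation remains a Nash equilibrium outcome, but no monitoring structure makes it a sequential equilibrium outcome.

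In the displayed game, $\mathsf L$ and $\mathsf R$ are best replies for a player who expects to win at matching pennies. The remaining obstacle is that the two players cannot both be right about winning.

### 2.2 Signals

We describe informally how private signals overcome this obstacle. In each period, each player privately draws a *tag* $(m,T)$ consisting of two integers. Suppose that player 1 deviates. Usually, player 2 receives the label $m+1$ and is instructed to randomize between $\mathsf L$ and $\mathsf R$ for a long time. With small probability, the punishment is *staged*. If the staging runs to completion, player 2 receives the label $m$, and player 1 is steered into the losing action in the $T$th period.

Let tags with higher $m$ tremble infinitely more often. For given $m$, let tags with lower $T$ tremble infinitely more often. In period $\tau$ of the punishment, a punisher with label $\ell$ then concludes that the tag was $(\ell,\tau)$. Player 2 therefore expects to win in the current period, however often this expectation has been disappointed. Player 1 goes along with a staged punishment because it is almost always interrupted in player 1's own favor.

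Theorem 1(ii) implies that permanent cooperation is a sequential equilibrium outcome for suitable signals, even if actions are perfectly observed. Proposition 2 shows that with finitely many signals the players always defect.

## 3 Repeated-game setting

**Environment.** There are $n\ge2$ players. Player $i$ has a finite action set $A_i$ with $|A_i|\ge2$ and a payoff function $u_i\colon A\to\mathbb R$, where $A=\prod_iA_i$. Payoffs are extended linearly to distributions. The game is played in periods $t=0,1,\dots$ with discount factor $\delta\in(0,1)$. Player $i$'s payoff from period $t$ onward is
$$U_i^t=(1-\delta)\sum_{s\ge t}\delta^{s-t}u_i(a^s).$$

**Baseline.** A *baseline* consists of a finite set $X=\prod_iX_i$ and a kernel $q\colon A\to\Delta(X)$. After $a^t$ is played, $x^t$ is drawn from $q(\cdot\mid a^t)$ and player $i$ observes $x_i^t$. The baseline describes what the players are known to observe, such as their own payoffs. It is *blind* if every $X_i$ is a singleton, and *perfect* if $x_i^t=a^t$ for every $i$.

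**Expansions.** An *expansion* specifies countable sets $Y_0,Y_1,\dots,Y_n$ and, for each $t$, a distribution of $y^t\in\prod_{i=0}^nY_i$ as a function of all earlier signals and actions. At the start of period $t$, player $i$ observes $y_i^t$. No player observes $y_0^t$, which records nature's hidden randomizations. Expansions of the blind baseline thus include every monitoring structure with countably many signals, stationary or not.

A period-$t$ *history* lists all signals and actions before $t$, together with $y^t$. It is *feasible* if it has positive probability under some strategy profile. Player $i$'s *private history* $h_i$ consists of their own signals and actions. Only feasible histories and private histories are considered. A strategy $\sigma_i$ maps private histories to $\Delta(A_i)$. A belief system $\beta_i$ assigns to each $h_i$ a probability distribution over the histories compatible with it.

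**Definition 1 (Sequential equilibrium).** As in Kreps and Wilson (1982), a pair $(\sigma,\beta)$ is a *sequential equilibrium* if it satisfies two conditions.

1. *Sequential rationality:* at every $h_i$, the strategy $\sigma_i$ maximizes player $i$'s expected continuation payoff given $\beta_i(\cdot\mid h_i)$ and $\sigma_{-i}$.
2. *Consistency:* some sequence of completely mixed profiles converges pointwise to $\sigma$, and the beliefs derived from it by Bayes' rule converge pointwise to $\beta$.

**Outcomes.** An *outcome* is a probability distribution $\mu$ on $(A\times X)^\infty$ under which $x^t$, given $a^t$ and the past, has distribution $q(\cdot\mid a^t)$. Let $\mathcal E(\delta)$ be the set of outcomes induced by a sequential equilibrium of some expansion.

## 4 Credible threats and obedience

For a nonempty product set $B=\prod_iB_i\subseteq A$, define
$$
M_i(B)=\max_{a\in A_i\times B_{-i}}u_i(a),\qquad
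v_i(B)=\min_{\alpha\in\Delta(B_{-i})}\max_{a_i\in A_i}u_i(a_i,\alpha).
$$
The opponents are confined to $B_{-i}$ and may correlate, while player $i$ is unrestricted.

**Definition 2 (Enforceability).** An action $a_i\in A_i$ is *$\delta$-enforceable on $B$* if, for some $\alpha\in\Delta(B_{-i})$,
$$
(1-\delta)u_i(a_i,\alpha)+\delta M_i(B)\ \ge\ (1-\delta)\max_{a_i'\in A_i}u_i(a_i',\alpha)+\delta v_i(B). \tag{1}
$$

Let $\Phi_\delta(B)$ be the product of the sets of $\delta$-enforceable actions. The gap $M_i(B)-v_i(B)$ is nonnegative and nondecreasing in $B$. Hence $\Phi_\delta(B)$ is nondecreasing in both $B$ and $\delta$, and it contains every static best reply to a belief on $B_{-i}$.

Iterating $\Phi_\delta$ from $A$ gives a decreasing sequence that reaches a fixed point $B^*(\delta)$ within $\sum_i|A_i|$ rounds. Each round consists of finitely many linear programs in the stage game. By monotonicity,
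$$
B\subseteq\Phi_\delta(B)\quad\Longrightarrow\quad B\subseteq B^*(\delta). \tag{2}
$$
In particular, $B^*(\delta)$ contains the support of every static Nash equilibrium and is nondecreasing in $\delta$.

A period-$t$ *record* of player $i$ is a list $r_i=(a_i^0,x_i^0,\dots,a_i^{t-1},x_i^{t-1},a_i^t)$. It includes the current action.

**Definition 3 (Obedience).** Let $\mathcal O(\delta,B)$ be the set of outcomes $\mu$ under which $a^t\in B$ almost surely for all $t$, and
$$
\mathbb E_\mu\Big[\mathbf 1\{r_i\}\big(U_i^t-(1-\delta)u_i(a_i',a_{-i}^t)-\delta v_i(B)\big)\Big]\ge0 \tag{3}
$$
for every player $i$, period $t$, period-$t$ record $r_i$, and action $a_i'\in A_i$. An outcome is *obedient* if it belongs to
$$\mathcal O(\delta):=\mathcal O(\delta,B^*(\delta)).$$
It is *strictly obedient* if, in addition, (3) is strict whenever $\mu(r_i)>0$.

The set $\mathcal O(\delta,B)$ is convex, weakly compact, and nondecreasing in $B$. It is also closed under *shifts*: if $\mu$ belongs to it, so does the distribution of $(a^{t+s},x^{t+s})_{s\ge0}$. This follows by summing (3) over the part of the record before period $t$.

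## 5 Characterization of equilibrium outcomes

We now show that obedience is necessary and essentially sufficient.

**Theorem 1 (Characterization).** *Fix a stage game and a baseline.*

*(i) For every $\delta$, we have $\mathcal E(\delta)\subseteq\mathcal O(\delta)$.*

*(ii) If $B^*(\delta')=B^*(\delta)$ for some $\delta'<\delta$, then every strictly obedient outcome belongs to $\mathcal E(\delta)$.*

*(iii) For all but at most $|A|+\sum_i|A_i|$ values of $\delta$, the set $\mathcal O(\delta)$ is the closure of $\mathcal E(\delta)$ in total variation.*

At the discount factors covered by (iii), the closure of the set of equilibrium payoffs is therefore
$$\{(\mathbb E_\mu U_i^0)_{i=1}^n:\mu\in\mathcal O(\delta)\}.$$
The threats do not depend on the baseline. The baseline enters only through the information on which (3) conditions.

**Remark 1 (Finite linear programs).** Keep the inequalities (3) with $t<H$, and replace $u_i(a^s)$ by $M_i(B^*(\delta))$ in $U_i^t$ for all $s\ge H$. The resulting finite system involves only the first $H$ periods. As $H$ grows, these systems define a decreasing sequence of compact sets of outcomes on $B^*(\delta)$ with intersection $\mathcal O(\delta)$. The maximum of any weighted sum of payoffs is thus a limit of values of finite linear programs.

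The proof runs as follows. For (i), every action used anywhere in a sequential equilibrium is enforceable on the set of all actions so used, and (2) applies. For (ii), we generalize the construction of Section 2.2. Each punisher believes that they face the distribution $\alpha$ from (1) and that compliance will be rewarded. The deviator knows that they trembled, so their beliefs cannot be steered by the same device. They follow a staged punishment because, at every step, it is very likely to turn into the situation that justifies their own recommendation. For (iii), random restarts turn obedience at a slightly lower discount factor into enough slack to apply the construction.

With a third player and a blind baseline, a punisher can attribute the punishment to simultaneous trembles by two opponents. Such trembles do not affect anyone's incentive to deviate alone, so no slack is needed.

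**Theorem 2 (Exact characterization).** *If $n\ge3$ and the baseline is blind, then $\mathcal E(\delta)=\mathcal O(\delta)$ for every $\delta\in(0,1)$.*

The set of Nash equilibrium outcomes across expansions is $\mathcal O(\delta,A)$. Necessity follows from the on-path part of the proof of Theorem 1(i). For sufficiency, recommend actions according to the outcome and minmax the first deviator forever. If no action is strictly dominated by a mixed action, every action is a static best reply to some belief, so $B^*(\delta)=A$. This gives the following.

**Corollary 1 (Nash versus sequential equilibrium).** *Suppose that no action is strictly dominated by a mixed action. For all but finitely many $\delta$, every Nash equilibrium outcome of every expansion is in the closure of $\mathcal E(\delta)$.*

Expansions of the perfect baseline are games with perfect monitoring and a mediator. For these games the characterization is recursive, as in Abreu, Pearce, and Stacchetti (1990). Write $B^*=B^*(\delta)$. Say that $w\in\mathbb R^n$ is *generated by* $W\subseteq\mathbb R^n$ if there are $\alpha\in\Delta(B^*)$ and $z\colon B^*\to W$ such that $w=\sum_a\alpha(a)[(1-\delta)u(a)+\delta z(a)]$ and
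$$
\sum_{a_{-i}\in B^*_{-i}}\alpha(a)\Big[(1-\delta)\big(u_i(a)-u_i(a_i',a_{-i})\big)+\delta\big(z_i(a)-v_i(B^*)\big)\Big]\ge0
$$
for all $i$, $a_i\in B_i^*$, and $a_i'\in A_i$.

**Corollary 2 (Mediated perfect monitoring).** *Under the perfect baseline, for all but finitely many $\delta$, the closure of the set of payoffs from $\mathcal E(\delta)$ is the largest bounded set that generates each of its points.*

## 6 More restrictive monitoring structures

The equilibria constructed for Theorems 1 and 2 have two features: punishers know that play has left the equilibrium path, and signals take infinitely many values. We now examine what happens without these features. Call an expansion *finite* if it has finitely many feasible histories in each period.

### 6.1 No observable deviations

An equilibrium has *no observable deviations* if, under any unilateral deviation, the other players reach only private histories that have positive probability in equilibrium. This holds automatically if each player's signal always has full support.

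Take the blind baseline. Let $\Psi_\delta(B)$ be the product of the sets of actions played with positive probability in period $0$ by some outcome in $\mathcal O(\delta,B)$. This operator is monotone and satisfies $\Psi_\delta(B)\subseteq B$. It never removes the support of a static equilibrium. Iterating it from $A$ gives its largest fixed point, $B^\circ(\delta)$. The period-$0$ inequalities (3) imply $\Psi_\delta(B)\subseteq\Phi_\delta(B)$, so $B^\circ(\delta)\subseteq B^*(\delta)$ by (2).

**Proposition 1 (No observable deviations).** *Suppose that the baseline is blind.*

*(i) Every Nash equilibrium with no observable deviations has its outcome in $\mathcal O(\delta,B^\circ(\delta))$.*

*(ii) For all but at most $\sum_i|A_i|$ values of $\delta$, every outcome in $\mathcal O(\delta,B^\circ(\delta))$ is a total-variation limit of outcomes of sequential equilibria with no observable deviations in finite expansions.*

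Outside finitely many discount factors, the closure of the set of sequential equilibrium outcomes of finite expansions therefore lies between $\mathcal O(\delta,B^\circ(\delta))$ and $\mathcal O(\delta,B^*(\delta))$. It is determined exactly whenever $B^\circ(\delta)=B^*(\delta)$.

### 6.2 Finite signals

Theorem 1(iii) does not extend to finite expansions in general.

**Proposition 2 (Finite-signal counterexample).** *Consider the game displayed in Section 2, with any baseline and any $\delta\in(1/10,1/3)$. Permanent play of $(\mathsf C,\mathsf C)$ belongs to $\mathcal E(\delta)$. In every sequential equilibrium of every finite expansion, both players always play $\mathsf D$.*

With finitely many signals, there is a most likely way for $\mathsf L$ or $\mathsf R$ to be played in a given period. Conditional on it, the beliefs of the players who take these actions come from a common distribution. They cannot all be sufficiently confident of winning.

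## 7 Discussion

Across all monitoring structures, sequential rationality affects the prediction only through $n$ numbers, the threats $v_i(B^*(\delta))$. These are computed from the stage game and the discount factor.

Three questions remain. We have not determined the exact set for finite expansions when $B^\circ(\delta)\ne B^*(\delta)$. Our expansions depend on history, so for stationary monitoring without communication we obtain only upper bounds. Finally, outside the setting of Theorem 2, we have not determined the closure of $\mathcal E(\delta)$ at the finitely many exceptional discount factors.

## A Proofs

### A.1 Proof of Theorem 1(i)

Fix an expansion and a sequential equilibrium $(\sigma,\beta)$ with outcome $\mu$. Let $B_i$ be the set of actions that $\sigma_i$ plays with positive probability at some private history. After any history, and whatever player $i$ does, the opponents play in $B_{-i}$.

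Fix $h_i$. Let $\alpha\in\Delta(B_{-i})$ be player $i$'s belief about the opponents' current actions, and let $V(h_i)$ be player $i$'s equilibrium continuation payoff. Player $i$ can play any $a_i'$ now and thereafter best respond myopically, updating by Bayes' rule from $\beta_i(\cdot\mid h_i)$ and $\sigma_{-i}$. Each later period then yields at least $v_i(B)$ in expectation. Hence
$$
V(h_i)\ge(1-\delta)u_i(a_i',\alpha)+\delta v_i(B)\qquad\text{for all }a_i'\in A_i. \tag{4}
$$
Every action $a_i$ in the support of $\sigma_i(h_i)$, followed by $\sigma_i$, yields $V(h_i)$. Therefore
$$V(h_i)\le(1-\delta)u_i(a_i,\alpha)+\delta M_i(B).$$
Together these inequalities show that $B\subseteq\Phi_\delta(B)$. By (2), $B\subseteq B^*(\delta)$, and hence $v_i(B)\ge v_i(B^*(\delta))$.

Now suppose that $(h_i,a_i)$ has positive probability in period $t$. Beliefs at $h_i$ follow Bayes' rule. Conditional on $h_i$, player $i$'s action is independent of the history and of $a_{-i}^t$. Thus (4) gives
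$$
\mathbb E\big[U_i^t-(1-\delta)u_i(a_i',a_{-i}^t)-\delta v_i(B^*(\delta))\,\big|\,h_i,a_i\big]\ge0.
$$
The pair $(h_i,a_i)$ determines the record $r_i$. Averaging over the pairs with a given record yields (3). ∎

### A.2 Tags and beliefs

Both constructions below use *tagged* expansions. In every period, each player's signal includes a recommended action and a tag
$$(m,T)\in\{0,1,\dots\}\times\{1,2,\dots\}.$$
We call $m$ the *rank* of the tag. Each tag is drawn from a fixed full-support distribution, independently of the past and of all other current draws.

The equilibrium profile $\sigma$ obeys every recommendation. Define
$$
e(m,T)=4^{-m}\frac{T}{T+1}.
$$
This exponent is strictly increasing in $T$ and lies in $[4^{-m}/2,\,4^{-m})$. Consequently,
$$
2e(\ell,T)<e(m,T')\qquad\text{for all }m<\ell\text{ and all }T,T'. \tag{5}
$$
For $\varepsilon\in(0,1)$, let $\sigma^\varepsilon$ be the profile in which a player with current tag $(m,T)$ disobeys with probability $\varepsilon^{e(m,T)}$, choosing uniformly among the other actions. This profile is completely mixed and converges pointwise to $\sigma$ as $\varepsilon\to0$.

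Fix a private history $h_k$ of player $k$. For each compatible history $h$, define two quantities.

- $E(h)$ is the sum of the exponents of the tags at which $k$'s opponents disobeyed along $h$.
- $w(h)$ is the product of the probabilities of all chance moves in $h$, multiplied by $1/(|A_l|-1)$ for each act of disobedience by an opponent $l$.

**Lemma 1 (Limit beliefs).** *Suppose that $E$ attains its minimum over the histories compatible with $h_k$. Then the beliefs at $h_k$ under $\sigma^\varepsilon$ converge to the distribution proportional to $w$ on the set of minimizers.*

*Proof.* Player $k$'s own action probabilities cancel in Bayes' rule. The posterior is therefore proportional to
$$w(h)\,\varepsilon^{E(h)-\min E}\,o^\varepsilon(h),$$
where $o^\varepsilon(h)$ is the product of the probabilities of the opponents' obedient moves. We have $o^\varepsilon(h)\le1$ and $o^\varepsilon(h)\to1$. For each fixed sequence of action profiles, the chance probabilities sum to at most one. Hence $\sum_hw(h)\le|A|^t$ in period $t$. Dominated convergence gives the result. ∎

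We also use the one-shot deviation principle; see Hendon, Jacobsen, and Sloth (1996) for finite games. It applies here for the following reason. On a countable set, pointwise convergence of probability distributions to a probability distribution implies convergence in total variation. Consistent beliefs therefore follow Bayes' rule from one period to the next whenever the new observation has positive probability, given the current belief, the player's action, and $\sigma_{-k}$. Backward induction then extends unprofitability from one-shot deviations to deviations of any finite length. Discounting extends it to all deviations.

Finally, we fix notation for the constructions. Write $B=B^*(\delta)$, $M_i=M_i(B)$, and $v_i=v_i(B)$. Since $B=\Phi_\delta(B)$, static best replies to beliefs on $B_{-i}$ lie in $B_i$. We can therefore choose:

- a profile $\bar a^i\in B$ with $u_i(\bar a^i)=M_i$;
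- a distribution $\pi^i\in\Delta(B_{-i})$ attaining $v_i$, and a best reply $\underline a_i\in B_i$ to it.

Fix also a static Nash equilibrium with payoffs $u^N$. Its support lies in $B$, so $v_i\le u_i^N\le M_i$. Call player $i$ *punishable* if $v_i<u_i^N$.

### A.3 Proof of Theorem 1(ii)

We prove a slightly stronger statement, which is needed for part (iii).

**Lemma 2 (Implementation).** *Suppose that $B^*(\delta')=B^*(\delta)$ for some $\delta'<\delta$. Let $\mu\in\mathcal O(\delta)$. If (3) is strict at every positive-probability record of every punishable player, then $\mu\in\mathcal E(\delta)$.*

We choose constants, construct the expansion, derive the beliefs, and verify sequential rationality.

**Choosing the constants.** Rescale payoffs to lie in $[0,1]$. For each $a_i\in B_i$, let $\alpha^{i,a_i}\in\Delta(B_{-i})$ satisfy (1) at $\delta'$. The static loss from $a_i$ against this belief is at most $\delta'(M_i-v_i)/(1-\delta')$. Hence, for every $a_i'$,
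$$
(1-\delta)\big[u_i(a_i,\alpha^{i,a_i})-u_i(a_i',\alpha^{i,a_i})\big]+\delta(M_i-v_i)\ \ge\ \frac{\delta-\delta'}{1-\delta'}(M_i-v_i). \tag{6}
$$
Let $\gamma$ be the smallest positive value of the right side across players, or $1$ if there is none. Choose $K\ge1$ with $\delta^K\le\gamma/2$.

Write $\xi=\xi(\eta)=2\eta/(1-\delta)$. Choose $\eta_0\in(0,1)$ such that every $\eta\in(0,\eta_0]$ satisfies
$$
\xi\le\gamma/2,\qquad (1-\eta)\gamma/2\ge\eta,\qquad v_j+\xi\le u_j^N\ \text{ for every punishable }j. \tag{7}
$$
For each punishable $j$ and each record $r_j$ with $\mu(r_j)>0$, choose $\eta(j,r_j)\in(0,\eta_0]$ so that the left side of (3) is at least $\mu(r_j)\,\xi(\eta(j,r_j))$ for every $a_j'$. This is possible by strictness.

**Constructing the expansion.** Play is in the *initial regime*, a *punishment phase*, or the *terminal regime*. The start of every phase and of the terminal regime is publicly announced.

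In the initial regime, the recommended profile is drawn from the conditional distribution of $a^t$ under $\mu$, given past actions and baseline signals.

The terminal regime is absorbing. In each of its periods, recommendations are drawn independently from the static equilibrium, and all signals and actions from earlier periods are publicly revealed.

Suppose that someone disobeys in the initial regime or in a phase. Call the lowest-numbered such player $j$ the *culprit*. If $j$ is not punishable, the terminal regime starts next period. Otherwise, a new phase with culprit $j$ starts next period. At its start, all signals and actions from earlier periods are publicly revealed, *except the tag $(m,T)$ that $j$ held when disobeying*.

When the first phase starts, set $\eta=\eta(j,r_j)$, where $r_j$ is the culprit's record ending in the disobeyed recommendation. The same $\eta$ is used in all later phases.

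Number the periods of a phase by *steps* $\tau=1,2,\dots$. As long as everyone obeys, the phase proceeds in one of two modes.

*Ordinary mode, with probability $1-\eta^2$.* At each step, player $j$ is recommended $\underline a_j$, and the others receive a fresh draw from $\pi^j$. After each step without disobedience, the terminal regime starts with probability $\eta$.

*Staged mode, with probability $\eta^2$.* At the start of the phase, nature draws a *beneficiary* $i\ne j$ uniformly. It also draws a *plan* $b^1,\dots,b^{T+K}\in B$ as follows:

- $b^1,\dots,b^{T-1}$ are independent and uniform on $B$;
- independently of these, $b_i^T$ is uniform on $B_i$, and $b_{-i}^T$ is drawn from $\alpha^{i,b_i^T}$;
- $b^{T+1}=\dots=b^{T+K}=\bar a^i$.

At the same time, nature independently draws $\kappa\in\{1,2,\dots\}$ with $\Pr(\kappa=\tau\mid\kappa\ge\tau)=1-\eta$.

If $\kappa>T+K$, the plan is *completed*. Its profiles are recommended in order, after which the terminal regime starts.

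If $\kappa\le T+K$, the plan is *interrupted*. It is followed before step $\kappa$. At step $\kappa$, player $j$ is recommended $b_j^\kappa$, while the others receive a fresh draw from $\alpha^{j,b_j^\kappa}$. After step $\kappa$, the profile $\bar a^j$ is recommended forever.

*Information within a phase.* Besides their recommendations, tags, baseline signals, and the public announcements, the players observe only the following.

- At step $1$, the culprit learns the mode and any plan. If the plan is interrupted, the culprit learns this at step $\kappa+1$.
- At step $1$, every other player receives a private *label*. The label is $m$ for the beneficiary of a plan that will be completed, and $m+1$ in all other cases.
- At step $T+1$ of a plan that will be completed, the beneficiary receives a private *reward notice*.

All signal sets are countable, and all recommendations lie in $B$. The obedient profile induces $\mu$.

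**Consistency.** We verify the hypothesis of Lemma 1 at each private history of each player $k$.

In the initial regime, nobody has disobeyed, so $E=0$. In the terminal regime, the past is known, so $E$ is constant. In a phase, nobody has disobeyed since the phase began. All earlier acts of disobedience and their tags are known, except for the culprit's last tag. Thus $E$ is constant if $k$ is the culprit. It is also constant if $k$ has a reward notice, since the label and the date of the notice reveal $(m,T)$. In all these cases, beliefs are obtained by conditioning nature's probabilities on $k$'s information.

It remains to consider a non-culprit $k$ at step $\tau$ with label $\ell$, recommendation $a_k$, and no reward notice. Here $E$ equals a constant plus $e(m,T)$. There are two kinds of compatible history:

- $m=\ell-1$;
- $m=\ell$, $T\ge\tau$, and $k$ is the beneficiary of a plan that will be completed.

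The tag $(\ell,\tau)$ is always compatible. Indeed, in any compatible history the profiles played at steps $1,\dots,\tau-1$ lie in $B$, and $a_k\in B_k$. Given the tag $(\ell,\tau)$, there is positive probability of a completed plan with beneficiary $k$ that generates these profiles, the same baseline signals, and the recommendation $a_k$.

By (5) and monotonicity of $e$ in $T$, the minimizers of $E$ are exactly the compatible histories with tag $(\ell,\tau)$. On these histories, conditional on $a_k$, nothing that $k$ has observed depends on $b_{-k}^\tau$. Lemma 1 therefore gives the following belief.

$(\ast)$ *Player $k$ is certain that they are the beneficiary of a plan with $T=\tau$ that will be completed. The opponents' current recommendations have distribution $\alpha^{k,a_k}$.*

Thus beliefs converge at every private history.

**Sequential rationality.** We first bound the payoff after a deviation. Let $P_j$ be the culprit's payoff in the ordinary mode when everyone obeys. Then
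$$P_j=(1-\delta)v_j+\delta\big[(1-\eta)P_j+\eta u_j^N\big],$$
which gives $P_j\le v_j+\eta/(1-\delta)$. If a punishable player $j$ disobeys alone and then obeys, their payoff from the next period onward is, for every tag, at most
$$
P_j+\eta^2\ \le\ v_j+\xi\ \le\ u_j^N. \tag{8}
$$
For a player who is not punishable, this payoff is exactly $u_j^N=v_j$. We now check one-shot deviations at each kind of private history.

1. *Terminal regime.* The recommendation is a static best reply, and actions do not affect later recommendations.

2. *Initial regime.* The player's information consists of their record and independent tags. For a player who is not punishable, the incentive constraint is (3). For a punishable player, it follows from (8) and the choice of $\eta(j,r_j)$.

3. *Culprit, ordinary mode.* The recommendation is a static best reply. By (7), $u_j^N-P_j\ge\xi-\eta/(1-\delta)\ge\eta$. Obeying gives the continuation payoff $P_j+\eta(u_j^N-P_j)\ge P_j+\eta^2$. By (8), disobeying gives no more.

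4. *Culprit, after learning of an interruption.* Obeying gives $M_j$ in every period, the most attainable against $B_{-j}$.

5. *Culprit, staged mode, with no interruption announced.* At step $\tau$, the culprit knows that $\kappa\ge\tau$. Their observations, including the recommendation $b_j^\tau$, have the same likelihood for all such $\kappa$. Hence they assign probability $1-\eta$ to $\kappa=\tau$. A culprit in a phase is punishable, so $M_j>v_j$. Conditional on $\kappa=\tau$, the advantage of obeying over any given deviation is at least $\gamma-\xi\ge\gamma/2$, by (6) and (8). Otherwise it is at least $-1$. By (7), the expected advantage is nonnegative.

6. *Non-culprit $k$ without a reward notice.* By $(\ast)$, obeying gives the continuation payoff
$$(1-\delta^K)M_k+\delta^Ku_k^N\ge M_k-\delta^K.$$
If $M_k>v_k$, the advantage of obeying is at least $\gamma-\delta^K-\xi\ge0$. If $M_k=v_k$, then $u_k^N=v_k$, so both continuation payoffs equal $v_k$. In that case (6) says that the recommendation is a static best reply.

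7. *Non-culprit $k$ with a reward notice.* The recommended profile is $\bar a^k$, so $k$'s recommendation is a static best reply. Obeying gives a continuation payoff of at least $u_k^N$. Disobeying gives at most $u_k^N$.

No one-shot deviation is profitable. This proves Lemma 2 and hence Theorem 1(ii). ∎

### A.4 Proof of Theorem 1(iii)

**Lemma 3 (Random restarts).** *Let $0<\delta'<\delta$, let $B'$ be a nonempty product set, and let $\nu\in\mathcal O(\delta',B')$. Let $V_i$ be player $i$'s payoff from $\nu$ at discount factor $\delta'$. Define $\nu^\sharp$ by running $\nu$ and, after each period, starting an independent copy with probability $1-\delta'/\delta$. Then $V_i\ge v_i(B')$ and $\nu^\sharp\in\mathcal O(\delta,B')$. Moreover, the left side of (3) for $\nu^\sharp$ is at least*
$$
\nu^\sharp(r_i)\,\frac{\delta-\delta'}{1-\delta'}\,\big(V_i-v_i(B')\big).
$$

*Proof.* Write $v=v_i(B')$. Sum the period-$0$ inequalities for $\nu$ over records and maximize over $a_i'$. This gives $V_i\ge(1-\delta')v+\delta'v=v$.

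Let $W$ be player $i$'s payoff from $\nu^\sharp$ at discount factor $\delta$. In any period, condition on the past restart dates, on all play before the latest restart, and on player $i$'s record $r$ within the current copy. This information determines the full record $r_i$. Let $V_i(r)$ be the conditional continuation payoff under $\nu$ at $\delta'$.

The current copy lasts at least $s$ more periods with probability $(\delta'/\delta)^s$. The conditional continuation payoff at $\delta$ is therefore
$$
\frac{1-\delta}{1-\delta'}V_i(r)+\frac{\delta-\delta'}{1-\delta'}W. \tag{9}
$$
Taking expectations in period $0$ and solving gives $W=V_i$.

Let $d$ be the conditional expected stage payoff from $a_i'$. Since $\nu\in\mathcal O(\delta',B')$, we have $V_i(r)\ge(1-\delta')d+\delta'v$. Thus (9) is at least
$$
(1-\delta)d+\delta v+\frac{\delta-\delta'}{1-\delta'}(V_i-v).
$$
Averaging over the conditioning information completes the proof. ∎

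Let $S(\delta)\subseteq A$ be the set of profiles played with positive probability in period $0$ by some outcome in $\mathcal O(\delta)$. By shifting, every outcome in $\mathcal O(\delta)$ stays in $S(\delta)$ in all periods. If $\delta'<\delta$, then $\mathcal O(\delta')\subseteq\mathcal O(\delta',B^*(\delta))$. Restarts do not change period-$0$ play, so Lemma 3 shows that $S$ is nondecreasing.

Call $\delta$ *exceptional* if it is the smallest discount factor at which some action belongs to some $B_i^*(\cdot)$, or at which some profile belongs to $S(\cdot)$. There are at most $\sum_i|A_i|+|A|$ exceptional values. For any other $\delta$, monotonicity and finiteness give $\delta'<\delta$ with $B^*(\delta')=B^*(\delta)$ and $S(\delta')=S(\delta)$.

For each $a\in S(\delta)$, choose an outcome in $\mathcal O(\delta')$ that plays $a$ with positive probability in period $0$. Let $\nu$ be the average of these outcomes and the repetition of the static equilibrium. Each component gives player $i$ at least $v_i$, and the last gives $u_i^N$. Hence $V_j>v_j$ for every punishable $j$. By Lemma 3, $\nu^\sharp\in\mathcal O(\delta)$, with strict inequalities at all positive-probability records of punishable players.

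Now fix $\mu\in\mathcal O(\delta)$. Since $\nu^\sharp$ can restart in every period, it gives positive probability to every finite sequence of pairs $(a,x)$ with $a\in S(\delta)$ and $q(x\mid a)>0$. Thus every record with positive probability under $\mu$ has positive probability under $\nu^\sharp$.

For each $\lambda\in(0,1)$, the outcome $(1-\lambda)\mu+\lambda\nu^\sharp$ therefore satisfies the hypotheses of Lemma 2. It belongs to $\mathcal E(\delta)$ and is within $\lambda$ of $\mu$ in total variation. Since $\mathcal O(\delta)$ is closed, part (i) gives the reverse inclusion. ∎

### A.5 Proof of Theorem 2

Fix $\mu\in\mathcal O(\delta)$. For each $a_i\in B_i$, now let $\alpha^{i,a_i}$ satisfy (1) at $\delta$ itself.

**Constructing the expansion.** Use a tagged expansion that recommends actions according to $\mu$ until the first period in which someone disobeys. Let $D$ be the set of players who disobey in that period. Number the subsequent periods $\tau=1,2,\dots$. Nature draws a player $i$ uniformly and proceeds as follows.

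- Suppose that $D\setminus\{i\}$ consists of exactly two players, and that they held the same tag $(m,T)$. Then $i$ is the *target* and receives the label $m$. Before step $T$, recommended profiles are independent and uniform on $B$. At step $T$, the target's recommendation $a_i$ is uniform on $B_i$, and the others receive a draw from $\alpha^{i,a_i}$. At step $T+1$, the target receives a notice. If the target obeyed at step $T$, then $\bar a^i$ is recommended forever. Otherwise, the target is minmaxed forever.
- In every other case, the lowest-numbered member of $D$ is the target. The target receives a notice at step $1$ and is minmaxed forever.

Minmaxing player $j$ means recommending $\underline a_j$ to $j$ and independent draws from $\pi^j$ to the others. At step $1$, every player other than the target receives a label equal to one plus the highest rank among the tags held by $D$ when disobeying. Labels and notices are private. After the first disobedience, actions have no effect on signals except as specified above.

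**Consistency.** A player with neither a label nor a notice knows that nobody has disobeyed, so $E=0$. A player who received a notice at step $1$ could have been the only one to disobey, so $\min E=0$. For a player with label $m$ and a notice at step $T+1$, the minimum is $2e(m,T)$. It is attained when the opponents obey after the initial disobedience.

Consider player $k$ at step $\tau$ with label $\ell$, recommendation $a_k$, and no notice. If $k$ is not the target, then $D\ne\{k\}$, so some opponent disobeyed with rank at most $\ell-1$. By (5), $E>2e(\ell,\tau)$.

If $k$ is the target, then two opponents disobeyed with a tag $(\ell,T)$ satisfying $T\ge\tau$. In this case $E\ge2e(\ell,\tau)$, with equality exactly when $T=\tau$ and the opponents have obeyed since. Such a history is compatible with $k$'s information, whether or not $k\in D$, because $n\ge3$, the baseline is blind, and all of $k$'s recommendations lie in $B_k$.

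Lemma 1 therefore applies everywhere. In the last case, $k$ is certain that they are the target and that $T=\tau$. They believe that the opponents' recommendations have distribution $\alpha^{k,a_k}$.

**Sequential rationality.** Before any disobedience, a lone deviator is minmaxed forever, so the incentive constraint is (3). After a notice, the recommendation is a static best reply and actions do not affect the future. With a label and no notice, player $k$ expects the continuation payoff $M_k$ from obeying and $v_k$ from disobeying, so the constraint is (1).

Thus $\mu\in\mathcal E(\delta)$. Theorem 1(i) gives the reverse inclusion. ∎

### A.6 Proof of Corollary 2

Let $W^*$ be the set of payoffs from $\mathcal O(\delta)$. Under the perfect baseline, each record contains all past play. Hence the continuation of an obedient outcome after any positive-probability profile is obedient. Its period-$0$ constraints are the inequalities in the definition of generation. Thus $W^*$ generates each of its points.

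Conversely, suppose that a bounded set $W$ generates each of its points. Starting from $w\in W$, draw a profile $a$ from the associated $\alpha$, move to $z(a)$, and repeat. By boundedness and discounting, the continuation payoffs of the resulting outcome equal the successive points of $W$. The generating inequalities then give (3). Hence $W\subseteq W^*$, and the result follows from Theorem 1(iii). ∎

### A.7 Proof of Proposition 1

(i) Let $\mu$ be the equilibrium outcome, and let $B_i'$ be the set of actions that player $i$ takes with positive probability in some period. After any deviation by player $i$, the opponents remain at on-path private histories, so they play in $B'_{-i}$. Thus (4) holds with $B'$ at every on-path private history. As in Section A.1, $\mu\in\mathcal O(\delta,B')$. Its shifts show that $\Psi_\delta(B')=B'$. Therefore $B'\subseteq B^\circ(\delta)$ and $\mu\in\mathcal O(\delta,B^\circ(\delta))$.

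(ii) By Lemma 3, $\Psi_\delta$ is nondecreasing in $\delta$, and hence so is $B^\circ(\delta)$. Outside at most $\sum_i|A_i|$ values of $\delta$, there is $\delta'<\delta$ with $B^\circ(\delta')=B^\circ(\delta)=:B'$.

By convexity, some $\nu\in\mathcal O(\delta',B')$ plays every action in every $B_i'$ with positive probability in period $0$. Given $\mu\in\mathcal O(\delta,B')$ and $\lambda\in(0,1)$, let
$$\mu'=(1-\lambda)\mu+\lambda\nu^\sharp\in\mathcal O(\delta,B').$$
Under $\mu'$, every finite sequence of player $i$'s actions in $B_i'$ has positive probability.

Recommend actions according to $\mu'$ until someone disobeys. While exactly one player $j$ has ever disobeyed, recommend to the others independent draws from a distribution attaining $v_j(B')$. Privately notify $j$, and recommend a static best reply to $j$. Once two different players have disobeyed, publicly announce permanent play of the static equilibrium. This expansion is finite, so a diagonal subsequence of uniform trembles yields consistent beliefs for the obedient profile.

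A player who has received no notice or announcement is at an on-path private history. Their incentive constraint is (3) for $B'$. At every other private history, the recommendation is a static best reply, and a unilateral deviation does not change future recommendations. Obedience is therefore a sequential equilibrium with outcome $\mu'$.

Under a unilateral deviation, each other player $i$ sees only a sequence of recommendations in $B_i'$. Hence there are no observable deviations. Letting $\lambda\to0$ completes the proof. ∎

### A.8 Proof of Proposition 2

Here $M_i(A)=2$ and $v_i(A)=-8$. The actions $\mathsf D,\mathsf L,\mathsf R$ are static best replies, and $\mathsf C$ is enforceable on $A$ when $1-\delta\le10\delta$. Thus $B^*(\delta)=A$ for all $\delta\ge1/11$. For $\delta>1/10$, permanent cooperation is strictly obedient, so it belongs to $\mathcal E(\delta)$ by Theorem 1(ii).

Now fix a finite expansion and a sequential equilibrium $(\sigma,\beta)$, with a sequence $\sigma^k$ establishing consistency. Suppose that $\mathsf L$ or $\mathsf R$ is played with positive probability at some period-$t$ private history.

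Let $\Omega$ be the set of pairs $(h,a)$, with $h$ a period-$t$ history, such that $a_i\in\{\mathsf L,\mathsf R\}$ and $\sigma_i(a_i\mid h_i)>0$ for some $i$. This set is finite and nonempty. Along a subsequence, the distribution of $(h,a)$ under $\sigma^k$, conditional on $\Omega$, converges to a distribution $\rho$.

Under $\rho$, both actions lie in the supports prescribed by $\sigma$. To see this, suppose that $(h,a)\in\Omega$ and $\sigma_j(a_j\mid h_j)=0$. Replacing $a_j$ by an action in the support of $\sigma_j(h_j)$ gives another element of $\Omega$. The ratio of the original probability to the new one tends to zero, so $\rho(h,a)=0$.

Suppose that $a_i\in\{\mathsf L,\mathsf R\}$ and $\rho(h_i,a_i)>0$. The entire event $\{h_i,a_i\}$ is then contained in $\Omega$. By consistency, $\rho(\cdot\mid h_i,a_i)$ gives player $i$'s equilibrium belief about the opponent's action.

Playing $\mathsf D$ forever yields at least $-8$ in every period, and no continuation payoff exceeds $2$. Sequential rationality therefore implies
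$$
\mathbb E_\rho\big[u_i(\mathsf D,a_{-i})-u_i(a)\,\big|\,h_i,a_i\big]\le\frac{10\delta}{1-\delta}<5.
$$
Averaging and summing over the two players gives
$$
\mathbb E_\rho\Big[\sum_{i=1}^2\mathbf 1\{a_i\in\{\mathsf L,\mathsf R\}\}\big(u_i(\mathsf D,a_{-i})-u_i(a)\big)\Big]<10.
$$
On $\Omega$, however, the sum is at least $20$ if exactly one player chooses $\mathsf L$ or $\mathsf R$. It equals $12-1=11$ if both do. This is a contradiction.

Hence the product set $B'$ of actions used by $\sigma$ is contained in $\{\mathsf C,\mathsf D\}^2$. By Section A.1,
$$B'\subseteq\Phi_\delta(B')\subseteq\Phi_\delta(\{\mathsf C,\mathsf D\}^2).$$
Enforcing $\mathsf C$ on $\{\mathsf C,\mathsf D\}^2$ requires $1-\delta\le2\delta$, which fails for $\delta<1/3$. Thus both players always play $\mathsf D$. ∎
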